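\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fil}{Fil}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
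\newtheorem*{mainthm}{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cln}{Claim}
\numberwithin{equation}{section}

\title[Adjoint ideals along arbitrary closed subsets]{Adjoint ideals along arbitrary closed subsets\\ and their reduction modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare adjoint ideals and test ideals along an arbitrary closed subset $Z$ of a normal variety, without assuming log canonicity anywhere. Modulo every large prime $p$, the two ideals coincide if and only if they coincide at the generic points of $Z$. Moreover, the associated primes of their quotient come from a finite list of subvarieties in characteristic zero. For this second statement, the bound on $p$ is independent of $Z$, of the coefficients of the divisor and of the exponents.
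\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a normal complex variety and $\Delta$ an effective $\R$-divisor such that $K_X+\Delta$ is $\R$-Cartier. The multiplier ideal of $(X,\Delta)$ vanishes along every component of $\Delta$ with coefficient one. Relaxing the conditions along these components gives the adjoint ideal, which detects plt singularities. By work of Hara, Smith, Hara--Yoshida and Takagi (\cite{Ha}, \cite{Sm}, \cite{HY}, \cite{Ta1}), the multiplier ideal becomes the test ideal modulo all large primes. Takagi \cite[Theorem 5.3]{Ta2} proved the corresponding theorem for the adjoint ideal of a boundary, and deduced the conjecture of Hara--Watanabe \cite{HW} on plt pairs. He later treated subvarieties of higher codimension in a smooth variety (\cite{Ta3}, \cite[Corollary 3.4]{Ta4}).

In these theorems, the subset $Z$ along which the conditions are relaxed is very special. At each of its generic points, $X$ is smooth, the pair is log canonical, and exactly one divisor has log discrepancy zero. For general $Z$, and also when $p$ is chosen before the coefficients, the comparison depends on the arithmetic of $p$. There are results for a dense set of primes under the weak ordinarity conjecture (\cite{MS}, \cite{BST}, \cite{Ta4}), results for special singularities (for example \cite{FT}, \cite{Sh}), and estimates for jumping numbers \cite{MZ}. Here we determine, unconditionally and for all large primes, where a difference between the two ideals can arise.

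Let $X=\Spec R$, let $\fa^t=\fa_1^{t_1}\cdots\fa_l^{t_l}$ be a formal product of nonzero ideals with real exponents $t_i\ge0$, and let $Z\subsetneq X$ be any closed subset. Write $A(E)$ for the log discrepancy of a divisor $E$ over $X$ with respect to $(X,\Delta,\fa^t)$. The adjoint ideal $\adj_Z(X,\Delta,\fa^t)$ consists of the $x\in R$ such that
\[
\ord_E(x)+A(E)\ge 0\quad\text{for all }E,
\]
with strict inequality whenever the center of $E$ contains no component of $Z$. Its counterpart $\tau_Z$ in characteristic $p$ is the test ideal formed with the elements that vanish on no component of $Z$. Fix a reduced divisor $D$ containing the supports of $\Delta$ and $K_X$, and a log resolution of $D$ and the $\fa_i$. Let $\cW$ be the finite set of images in $X$ of the proper strata of this resolution. A subscript $s$ denotes reduction to characteristic $p$.

\begin{mainthm}[Theorem \ref{main}]\leavevmode
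\begin{enumerate}
\item For all general $s$, the following holds simultaneously for all $\Delta$ as above supported on $D$, all $t\in\R_{\ge0}^l$ and all closed $Z\subsetneq X_s$. One has
\[
\tau_Z(X_s,\Delta_s,\fa_s^t)\subseteq \adj_Z(X_s,\Delta_s,\fa_s^t),
\]
and every associated point of the quotient is the generic point of $W_s$ for some $W\in\cW$.
\item Fix $\Delta$, $t$ and $Z\subsetneq X$. For all general $s$, only those $W$ which contain a component of $Z$ can occur. In particular,
\[
\tau_{Z_s}(X_s,\Delta_s,\fa_s^t)=\adj_Z(X,\Delta,\fa^t)_s
\]
if and only if this equality holds at the generic points of $Z_s$.
\end{enumerate}
\end{mainthm}

When $\Delta$ is a boundary and $Z=\lfloor\Delta\rfloor$ as in \cite{Ta2}, the condition in (2) is a trivial statement about a discrete valuation ring, and we recover Takagi's theorem. More generally, the condition holds for all large $p$ if the data are monomial, with rational exponents, at the generic points of $Z$ (Corollary \ref{monomial}). It cannot be omitted (Example \ref{fermat}). For $Z=\emptyset$, part (1) says that the locus where a test ideal differs from the multiplier ideal is a union of members of one finite list, for all exponents at once. We do not prove that equality holds for infinitely many primes. For rational coefficients that question is open, and it includes the conjecture that log canonical singularities are of dense F-pure type.

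The proof differs from that of \cite{Ta2}. We regard top forms as cohomology classes on the complement of a moving hypersurface. The linear span of the monodromy group turns out to be compatible with the Cartier isomorphism. This forces the image of the Cartier operator to be stable under an algebra that comes from characteristic zero, and a Radon transform shows that stable subspaces have no unexpected base points. Diophantine approximation gives the uniformity in the coefficients. The use of the Gauss--Manin connection to control the Cartier operator goes back to Igusa \cite{Ig} and Katz \cite{Ka2}. The study of sheaves through the monodromy of hypersurface sections follows Brylinski \cite{Br}. The description of monodromy groups by invariant tensors is as in \cite{An}, and the degree bound for iterated Frobenius images is as in \cite{BMS}.

\section{Adjoint ideals along closed subsets}

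This section fixes the notation in characteristic zero. We work over $\C$, which is no restriction because all constructions commute with extensions of a perfect ground field.

Let $X=\Spec R$ be a normal affine variety. Fix a nonzero rational top form $\omega_0$ and put $K_X=\Div\omega_0$. Fix a reduced divisor $D\supseteq\Supp K_X$, nonzero ideals $\fa_1,\dots,\fa_l$, and a projective log resolution $f\colon Y\to X$ of these data, with $\fa_i\sO_Y=\sO_Y(-F_i)$. Let $\Sigma$ be the reduced simple normal crossing (snc) divisor formed by the exceptional locus, $f^{-1}_*D$ and the $F_i$.

A \emph{stratum} of an snc pair is the ambient variety or a component of an intersection of components of the divisor. For a stratum $T\ne Y$ of $(Y,\Sigma)$, let $E_T$ be the divisor obtained by blowing up $T$. Let $\cW$ be the set of the subvarieties $f(T)$ for these $T$.

By a \emph{triple} $(X,\Delta,\fa^t)$ we mean a choice of $t\in\R^l_{\ge0}$ and of an effective $\R$-divisor $\Delta$, supported on $D$, with $K_X+\Delta$ $\R$-Cartier. Define $\Delta_Y$ by
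\[
K_Y+\Delta_Y=f^*(K_X+\Delta)+\sum t_iF_i,\qquad K_Y=\Div_Y\omega_0 .
\]
The log discrepancy $A(E)$ of the triple is the log discrepancy $A_{Y,\Delta_Y}(E)$.

\begin{defn}\label{defadj}
Let $Z\subsetneq X$ be a closed subset, possibly empty.
\begin{enumerate}
\item[(i)] $\J'(X,\Delta,\fa^t)$ is the ideal of all $x\in R$ with $\ord_E(x)+A(E)\ge0$ for every divisor $E$ over $X$.
\item[(ii)] $\adj_Z(X,\Delta,\fa^t)$ is the ideal of all $x\in\J'(X,\Delta,\fa^t)$ with $\ord_E(x)+A(E)>0$ for every $E$ whose center on $X$ contains no irreducible component of $Z$.
\item[(iii)] A \emph{critical center} is the center on $X$ of a divisor $E$ such that $\ord_E(x)+A(E)=0$ for some $x\in\J'(X,\Delta,\fa^t)$.
\end{enumerate}
\end{defn}

\begin{rem}
The ideal $\J'$ is the maximal non-lc ideal of \cite{FST}, and $\adj_\emptyset$ is the multiplier ideal. If $\Delta$ is a boundary and no $\fa_i$ vanishes on a component of $Z=\lfloor\Delta\rfloor$, then $\adj_Z$ is the adjoint ideal of \cite{Ta2}. The critical centers of a log canonical triple are its log canonical centers.
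\end{rem}

\begin{lem}\label{finite}
It suffices to check the conditions in Definition \textup{\ref{defadj} (i), (ii)} for the divisors $E_T$. For $0\ne x\in\adj_Z(X,\Delta,\fa^t)$, the divisor
\[
\Sigma_x:=\Div_Y(x)+\Sigma-\Delta_Y
\]
is effective. If a stratum $T\ne Y$ is not contained in $\Supp\Sigma_x$, then $f(T)$ is a critical center containing a component of $Z$.
\end{lem}

\begin{proof}
For $0\neq x\in R$, the weak inequalities for the components of $\Sigma$ say that $\Sigma_x\ge0$. Then, for every $E$,
\[
\ord_E(x)+A(E)=A_{Y,\Sigma}(E)+\ord_E(\Sigma_x)\ge0 .
\]
If this number is zero, the center of $E$ on $Y$ is a stratum $T\not\subseteq\Supp\Sigma_x$. Conversely, for such a stratum the number is zero for $E_T$, whose center on $X$ is $f(T)$. All assertions follow.
\end{proof}

\section{Test ideals along closed subsets}

We now pass to positive characteristic and prove the easy inclusion.

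Any finite collection of complex algebraic data has a model over a finitely generated subring $B\subset\C$. A statement holds for \emph{general} $s$ if, after enlarging $B$, it holds on the fibers over all closed points $s$ of a dense open subset of $\Spec B$. We write $\kappa(s)$ for the finite residue field, $p$ for its characteristic, and $q=p^e$. We use generic freeness, generic base change and the constructibility theorems of \cite[\S9]{EGA} freely, and omit the subscript $s$ when the fiber is clear. The Cartier divisors supported on $D$ form a finitely generated group. Hence one model serves for all triples, and the numbers $A(E_T)$ do not change under reduction.

Let $\Tr$ be the Cartier operator on rational top forms of a variety over a perfect field. It satisfies $\Tr(x^p\nu)=x\Tr(\nu)$ and commutes with \'etale pullback. For a prime divisor $E$ on a normal model, put $v_E(\nu)=\ord_E(\nu)+1$. The local formula for $\Tr$ gives
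\begin{equation}\label{order}
v_E(\Tr^e\nu)\ge v_E(\nu)/p^e .
\end{equation}

For an $\R$-divisor $G$ on $X_s$, let $R_s(G)=\{x\mid \Div x+G\ge0\}\cup\{0\}$. Write $\fa^{\lceil t(q-1)\rceil}=\prod\fa_i^{\lceil t_i(q-1)\rceil}$. For an ideal $I\subseteq R_s$, put
\[
\cC_e(I)=\sum_{\varphi}\varphi\big((I\fa^{\lceil t(q-1)\rceil})^{1/q}\big),\qquad
\varphi\in\Hom_{R_s}\big(R_s(\lceil(q-1)\Delta\rceil)^{1/q},R_s\big).
\]
By duality for the Frobenius morphism,
\begin{equation}\label{Ce}
\cC_e(I)\,\omega_0=\Tr^e\big(I\,\fa^{\lceil t(q-1)\rceil}\,R_s((1-q)(K_X+\Delta))\,\omega_0\big).
\end{equation}

\begin{defn}
Let $Z\subsetneq X_s$ be closed, and let $R_s^{\circ,Z}$ be the set of nonzero elements of $R_s$ that vanish on no component of $Z$. The \emph{test ideal along $Z$} is
\[
\tau_Z(X_s,\Delta_s,\fa_s^t)=\bigcap_{c\in R_s^{\circ,Z}}\ \bigcap_{e_0\ge1}\ \sum_{e\ge e_0}\cC_e(cR_s).
\]
We define $\adj_Z(X_s,\Delta_s,\fa^t_s)$ by imposing the conditions of Definition \ref{defadj} for the reductions of the divisors $E_T$.
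\end{defn}

\begin{rem}
(i) If the triple and $Z\subsetneq X$ are fixed, then by Lemma \ref{finite}
\[
\adj_{Z_s}(X_s,\Delta_s,\fa_s^t)=\adj_Z(X,\Delta,\fa^t)_s\quad\text{for general }s.
\]

(ii) The ideal $\tau_\emptyset$ is the usual test ideal. In the setting of \cite{Ta2}, the ideal $\tau_{\lfloor\Delta\rfloor}$ is the divisorial test ideal by \cite[Lemma 3.5]{Ta2}; the different rounding used there is absorbed by $c$. For test ideals along subschemes, see also \cite{Ta3} and \cite{Smo}.
\end{rem}

\begin{lem}\label{easy}
For general $s$, one has $\tau_Z\subseteq\adj_Z$ for all triples and all closed $Z\subsetneq X_s$.
\end{lem}

\begin{proof}
Let $E$ be one of the $E_T$. Then $A(E)=v_E(\omega_0)-\ord_E(K_X+\Delta)-\sum t_i\ord_E\fa_i$. By \eqref{order} and \eqref{Ce}, every $x\in\cC_e(cR_s)$ satisfies
\[
\ord_E(x)+A(E)\ge\big(\ord_E(c)+A(E)\big)/q .
\]
The left side lies in $\Z+A(E)$, so it is nonnegative for large $e$. By prime avoidance, there is $c\in R_s^{\circ,Z}$ with $\ord_E(c)+A(E)>0$ for all those $E$ whose center contains no component of $Z$. For these $E$, the left side is then positive.
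\end{proof}

\section{Monodromy and the Cartier operator}

This section contains the two Hodge-theoretic ingredients of the proof.

For the complement of an snc divisor in a smooth projective complex scheme, the cohomology $H$ is the hypercohomology of the logarithmic de Rham complex. The Hodge spectral sequence degenerates \cite{De}, and we denote the Hodge filtration by $F$. For general $s$, the space $H_s$ is the logarithmic de Rham cohomology of the reduction. By the Cartier isomorphism and a count of dimensions, the conjugate spectral sequence degenerates too. It gives an increasing filtration $\Fil$ of $H_s$ and $p^{-1}$-linear bijections
\begin{equation}\label{zip}
\gr^{\Fil}_iH_s\xrightarrow{\ \sim\ }\gr_F^iH_s .
\end{equation}
These are compatible with pullbacks by morphisms of pairs and with cup products; see \cite{Ka1}, \cite{Ka2}. Such data are the $F$-zips of \cite{MW}. In degree $n$ we obtain a map
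\[
\pi\colon H^n_s\to\gr^{\Fil}_nH_s^n\xrightarrow{\ \sim\ }F^nH^n_s .
\]
If a class restricts, on the open variety, to the class of a top form $\eta$, then $\pi$ sends it to $\Tr\eta$.

\begin{prop}\label{tannaka}
Let $C$ be a smooth connected affine curve with a point $0$. Let $\cX$ be the complement of a relative snc divisor in a smooth projective $C$-scheme, not necessarily connected. Put $H=H^*(\cX_0,\C)$, and let $\cE\subseteq\End H$ be the linear span of the monodromy group. Then $\cE$ is a mixed Hodge substructure. For general $s$ and every $\cE_s$-stable subspace $H'\subseteq H^n_s$, the space $\pi(H')$ is stable under $F^0\cE_s$.
\end{prop}

\begin{proof}
Consider the category of mixed Hodge structures whose general reductions carry a filtration $\Fil$ and bijections \eqref{zip}. The morphisms are the morphisms of mixed Hodge structures whose general reductions respect these data. This category has direct sums, tensor products and duals.

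It also has kernels and images. Indeed, a morphism $\phi$ is strict for $F$, so $\phi_s$ and $\gr_F\phi_s$ have the same rank for general $s$. By \eqref{zip}, $\gr^{\Fil}\phi_s$ has this rank as well, so $\phi_s$ is strict for $\Fil$. Hence the kernel and the image commute with both gradings.

We show that $\cE$ is a subobject of $\End H$. Let $\mathbf G$ be the Zariski closure of the monodromy group, and let $\cX^j$ be the $j$-th fiber power of $\cX$ over $C$. The Leray spectral sequence of $\cX^j\to C$ degenerates because $C$ is an affine curve. Therefore
\[
(H^{\otimes j})^{\mathbf G}=\operatorname{Im}\big(H^*(\cX^j,\C)\to H^*(\cX^j_0,\C)=H^{\otimes j}\big)
\]
is a subobject of $H^{\otimes j}$.

The image of $\mathbf G$ in $GL(\gr^WH)$ has semisimple identity component \cite[4.2.9]{De}, and the kernel is unipotent. Thus every character of $\mathbf G$ has finite order. By Chevalley's theorem and a twist by a power of the determinant, $\mathbf G$ is the stabilizer of a line in a direct sum of tensor powers of $H$. A tensor power of this line is pointwise invariant, and so is a tensor power of $\det H$. Hence $\mathbf G$ is cut out in $\End H$ by the equations
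\[
\langle w,\gamma^{\otimes j}v\rangle-\langle w,v\rangle=0,\qquad v\in(H^{\otimes j})^{\mathbf G},\ w\in (H^{\otimes j})^\vee,\ j\le j_0,
\]
in the variable $\gamma$, for some $j_0$. These equations define a group scheme in characteristic zero, so they generate the full ideal of $\mathbf G$.

The equations span the image of a morphism into $\operatorname{Sym}^{\le j_0}(\End H)^\vee$. Their multiples by polynomials of bounded degree therefore span a subobject. For a large enough bound, the intersection of this subobject with $(\End H)^\vee$ is the space of linear forms vanishing on $\mathbf G$, which is $\cE^\perp$. So $\cE$ is a subobject.

Consequently, for each $\alpha\in F^0\cE_s$ there is $\alpha'\in\Fil_0\cE_s$ whose class corresponds to that of $\alpha$ under \eqref{zip}. Then $\alpha\circ\pi=\pi\circ\alpha'$, which proves the last assertion.
\end{proof}

\begin{prop}\label{radon}
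Let $T$ be a smooth projective complex scheme of pure dimension $n$ with $H^0(T,\omega_T)=0$. Let $g\colon T\to\PP^m$ map every component onto the same variety $W$ of positive dimension, and let $d>m$. Let $U\subseteq|\sO_{\PP^m}(d)|$ be a dense open set over which the divisors $T_h=g^*\{h=0\}$ are smooth. Fix $h_0\in U$, and let $\cE$ be the span of the monodromy group on $H^{n-1}(T_{h_0},\C)$.

Suppose that $G\subseteq H^0(g_*\omega_T(d))$ is a subspace such that
\[
\overline G:=\Res(G/h_0)\subseteq H^{n-1,0}(T_{h_0})
\]
is stable under $F^0\cE$. Then $G$ generates a direct summand of $g_*\omega_T(d)$.
\end{prop}

\begin{proof}
By Proposition \ref{tannaka}, applied to a curve whose fundamental group surjects onto that of $U$, the algebra $\cE$ is a Hodge substructure. Thus $\cE\overline G$ is monodromy invariant and compatible with the Hodge decomposition, and its $(n-1,0)$-part is $\overline G$. The flat Hermitian form given by a polarization is nondegenerate on $\cE\overline G$. The resulting projector $\Pi$ onto $\cE\overline G$ extends to a flat endomorphism over $U$. It has type $(0,0)$ at $h_0$, hence everywhere by the theorem of the fixed part \cite[\S4.1]{De}. On each $H^{n-1,0}(T_h)$, it is an orthogonal projector for the $L^2$ product.

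Put $\PP^\vee=|\sO(d)|$ and $K=H^0(g_*\omega_T(d))$. The universal divisor $\mathcal U\subset T\times\PP^\vee$ is a projective bundle over $T$. By adjunction, $\nu\mapsto\Res(\nu/h)$ identifies
\[
K=H^0\big(\mathcal U,\ \omega_{\mathcal U/\PP^\vee}\otimes\sO_{\PP^\vee}(-1)\big).
\]
Apply $\Pi$ fiberwise to such a section. The result is holomorphic over $U$, and its fiberwise norms are no larger. It is therefore locally square integrable on $\mathcal U$, and extends. In this way $\Pi$ acts as a projector on $K$. Restriction to $T_{h_0}$ commutes with $\Pi$, and it is injective on $K$ because $H^0(T,\omega_T)=0$. Hence $\Pi K=G$. Put $G'=(1-\Pi)K$. For $\nu\in G$ and $\nu'\in G'$ we have
\begin{equation}\label{orth}
\int_{T_h}\Res(\nu/h)\wedge\overline{\Res(\nu'/h)}=0\qquad\text{for all }h\in U.
\end{equation}

Embed $\PP^m$ by $\sO(d)$ in the projective space $\PP$ dual to $\PP^\vee$. Using the Fubini--Study metric, regard $g_*(\nu\wedge\overline{\nu'})$ as a complex measure $\mu$ on $\PP$. For a continuous function $\psi$ on $\PP^\vee$, let $\check\psi(x)$ be its average over the hyperplanes through $x$. Multiply \eqref{orth}, for unit vectors $h$, by $\psi(h)$ and integrate over $\PP^\vee$. Fubini's theorem on $\mathcal U$ gives $\int\check\psi\,d\mu=0$.

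It follows that $\mu=0$, by the injectivity of the Radon transform (cf.\ \cite{He}). Explicitly, for unit vectors $v,x,h$ and $\psi(h)=|h(v)|^{2j}$, one has $\check\psi(x)=c_j(1-|\langle v,x\rangle|^2)^j$ with $c_j>0$. These functions span all polynomials of bidegree $(j,j)$ in $x$, for all $j$. Their span is dense by the Stone--Weierstrass theorem.

On a dense open subset of $W$, the density of $\mu$ is the $L^2$ product of $\nu$ and $\nu'$ along the fibers of $g$. So the subsheaves generated by $G$ and $G'$ are generically orthogonal. Their intersection is zero, since $g_*\omega_T$ is torsion-free on $W$. Their sum is $g_*\omega_T(d)$, which is globally generated by Koll\'ar's vanishing theorem \cite{Ko} and Castelnuovo--Mumford regularity.
\end{proof}

\section{Images of the Cartier operator}\label{sec4}

In this section we control the associated primes of modules of top forms obtained from the Cartier operator.

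Let $V$ be a smooth projective complex variety of dimension $n$, let $S$ be a reduced snc divisor, and put $V^\circ=V\setminus S$. Let $g\colon V\to\PP^m$ be a morphism such that $V':=g^{-1}(\A^m)$ contains $V^\circ$. Write $H_\infty=\PP^m\setminus\A^m$ and $\sO(1)=\sO(H_\infty)$. Let $P$ be the coordinate ring of $\A^m$, and $P_{\le j}$ the space of polynomials of degree at most $j$. Number the strata $T_1,\dots,T_M=V$ of $(V,S)$ so that $T_i\subseteq T_j$ implies $i\le j$.

Fix units $\beta_1,\dots,\beta_k$ on $V^\circ$. For $b\in\R^k$, put
\[
\Gamma_b=\sum b_j\Div\beta_j,\qquad \cN_b=g_*\,\omega_V(S-\lceil\Gamma_b\rceil).
\]
The sections of $\cN_b$ are the forms $\nu$ with $\Div\nu+S\ge\Gamma_b$. Call a stratum \emph{$b$-integral} if $\Gamma_b$ has integer coefficients along all components of $S$ containing it. Let $\cN_b^i\subseteq\cN_b$ consist of the sections of the line bundle $\omega_V(S-\lceil\Gamma_b\rceil)$ that vanish on the $b$-integral strata among $T_1,\dots,T_i$. Taking sections over $\A^m$ gives $P$-modules
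\[
N_b=N_b^0\supseteq N_b^1\supseteq\dots\supseteq N_b^M=0,
\]
and $N_b^{i-1}/N_b^i$ is a module on $g(T_i)\cap\A^m$. We use the same notation on $V_s$.

\begin{defn}
A submodule $J\subseteq N_b$ is \emph{$b$-saturated} if, for every $i$, the module $N_b^{i-1}/(N_b^i+J\cap N_b^{i-1})$ is torsion-free (possibly zero) on $g(T_i)\cap\A^m$.
\end{defn}

In the next proposition, it is essential that $\epsilon$ does not depend on $r$.

\begin{prop}\label{key}
There is $\epsilon\in(0,1)$ with the following property. Let $r\ge1$ be an integer and $b\in[0,1]^k\cap\frac1r\Z^k$. For general $s$, let $L$ be any $\kappa(s)$-vector space of rational $n$-forms $\nu$ on $V_s$ satisfying
\begin{equation}\label{poles}
\Div\nu+S\ge p\Big(\Gamma_b-\frac{\epsilon}{r}S\Big).
\end{equation}
Then $J=\Tr(PL)$ is a $b$-saturated submodule of $N_b$.
\end{prop}

\begin{proof}
First replace $(V,S)$ by $(V\times\PP^1,\ S\times\PP^1+V\times\infty)$, using the Segre embedding and listing the strata at $\infty$ first. If $w$ is the new coordinate, replace $L$ by $L\wedge dw$. Then \eqref{poles} persists for large $p$, while $J$ and $N_b^i$ become $J[w]\,dw$ and $N_b^i[w]\,dw$. So we may assume that each stratum meeting $V'$ has a factor $\PP^1$ which is not contracted by $g$ and on which the $\beta_j$ do not depend.

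\smallskip
\emph{Choice of a degree $d$.} Only finitely many filtered sheaves $\cN_b^\bullet$ occur for $b\in[0,1]^k$. Fix a model over $B$ of all data, including these sheaves. Given a subspace $G_m\subseteq H^0(\cN_b(m))$ on a fiber, put $G_j=P_{\le j-m}G_m$. By generic freeness and Noetherian induction on Grassmannians over $B$, there is $d>m$ such that all the graded modules
\begin{equation}\label{graded}
\bigoplus_{j\ge m}G_j\cap H^0(\cN_b^i(j))
\end{equation}
over the homogeneous coordinate ring of $\PP^m$ are generated in degrees at most $d$.

We apply this to $G_j:=\Tr(P_{\le jp}L)$. The coefficients of $\Gamma_b$ lie in $\frac1r\Z$ and $\epsilon<1$, so \eqref{order} and \eqref{poles} give $G_j\subseteq H^0(\cN_b(j))$. A monomial of degree greater than $mp$ is divisible by the $p$-th power of a variable, so $G_j=P_{\le j-m}G_m$ for $j\ge m$. Since $J=\bigcup_jG_j$, we conclude from \eqref{graded} that $J\subseteq N_b$ and
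\begin{equation}\label{gen}
J\cap N_b^i=P\cdot\big(G_d\cap H^0(\cN_b^i(d))\big).
\end{equation}

\smallskip
\emph{Choice of $\epsilon$.} For $h\in P_{\le d}$, let $D_h\subset V$ be the pullback of the corresponding hypersurface of degree $d$. Take $h_0,h_1\in P_{\le d}$ whose coefficients are algebraically independent over $B$. Let $\mathcal D\subset V\times\PP^1$ be the total space of the pencil $D_{h_0+zh_1}$. Choose a finite set $\partial\subset\PP^1$, containing $\infty$ but not $0$, outside which $S\times\PP^1+\mathcal D$ is a relative snc divisor.

Let $\mathcal V\to V\times\PP^1$ be a log resolution of $S\times\PP^1+\mathcal D+V\times\partial$ which is an isomorphism over $\PP^1\setminus\partial$. Let $\Theta$ be the reduced preimage of this divisor. Choose a positive integer $\mu$ which is divisible by all multiplicities in the fibers of $\mathcal V\to\PP^1$, and which bounds all multiplicities in the pullback of $S\times\PP^1+\mathcal D$. Choose an integer $\rho$ larger than the dimension of $H^n$ of every rank one local system on $V^\circ\setminus D_{h_0}$. This is possible because that space has the homotopy type of a finite complex. Put
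\[
\epsilon=\frac1{4\mu^2\rho\deg\partial}.
\]

\smallskip
Now fix $r$ and $b$, and omit the subscript $b$. Let $\widetilde V^\circ\to V^\circ$ be the \'etale cover $y^r=\prod\beta_j^{rb_j}$. For a $b$-integral stratum $T$, let $T^\circ$ be the complement in $T$ of the smaller strata. The normalized cover is \'etale along $T^\circ$. Let $\widetilde T^\circ$ be the preimage of $T^\circ$, and $\widetilde T\to T$ a smooth projective compactification. If $T$ meets $V'$, then $H^0(\omega_{\widetilde T})=0$ and $\dim g(T)>0$, by the first reduction.

These varieties, and an snc compactification of $\widetilde V^\circ$ over $V$, can be defined over the algebraic closure of $\operatorname{Frac}B$. Our pencil is therefore general for them. By Zariski's theorem it has the same monodromy as the full family of hypersurfaces. Over a small affine neighborhood $C$ of $z=0$, let $\cX$ be the disjoint union of the family $\widetilde V^\circ\setminus D_h$ and the families $\widetilde T_h$, where $T$ runs over the $b$-integral strata meeting $V'$. Let $\cE$ be the algebra of Proposition \ref{tannaka}. The map $\nu\mapsto\nu/(yh_0)$ embeds $H^0(\cN(d))$ in $F^nH^n(\widetilde V^\circ\setminus D_{h_0})$. Call a subspace $G\subseteq H^0(\cN(d))$ \emph{stable} if its image is stable under $F^0\cE$. Choose a model of all this over a finitely generated ring $B'\supseteq B[h_0,h_1]$, where $B[h_0,h_1]$ is obtained by adjoining the coefficients.

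\begin{cln}
Over a general closed point of $\Spec B'$, every stable subspace $G$ has the following property: for all $i$, the quotient of $N^{i-1}/N^i$ by the submodule generated by $G\cap H^0(\cN^{i-1}(d))$ is torsion-free on $g(T_i)\cap\A^m$.
\end{cln}

\begin{proof}[Proof of Claim 1]
Stable subspaces form a closed subscheme of a union of Grassmannians over $B'$, and the property is constructible. So it suffices to prove it over $\C$. We may assume that $T=T_i$ is $b$-integral and meets $V'$, since otherwise $N^{i-1}=N^i$.

Let $\nu$ be a local section of $\cN^{i-1}$. Along each component of $T\setminus T^\circ$, the multivalued form $\Res_T(\nu/y)$ has order greater than $-1$. Indeed, either that component is a $b$-integral stratum, on which $\nu$ vanishes, or the relevant coefficient of $\Gamma$ is not an integer. The residue is thus locally square integrable, hence regular on $\widetilde T$. This gives an embedding
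\[
\cN^{i-1}/\cN^i\hookrightarrow g_*\omega_{\widetilde T}.
\]

For every $b$-integral stratum $T_j$, the residue map
\[
H^n(\widetilde V^\circ\setminus D_h)\to H^{\dim T_j}(\widetilde T_j^\circ\setminus D_h)
\]
is a morphism of local systems. Logarithmic forms inject into cohomology. Hence $G\cap H^0(\cN^{i-1}(d))$ is the intersection of $G$ with the kernels of these maps for $j<i$, and it is stable.

The further residue map to $H^{\dim T-1}(\widetilde T^\circ\cap D_h)$ is also a morphism of local systems. So is the restriction to this space from $H^{\dim T-1}(\widetilde T_h)$, and that restriction is injective on holomorphic top forms. It follows that the residues on $\widetilde T_{h_0}$ of the elements of $G\cap H^0(\cN^{i-1}(d))$ form an $F^0\cE$-stable space. By strictness, $F^0\cE$ maps onto $F^0$ of the monodromy algebra of $H^{\dim T-1}(\widetilde T_{h_0})$. Proposition \ref{radon} now shows that $G\cap H^0(\cN^{i-1}(d))$ generates a direct summand of the torsion-free sheaf $g_*\omega_{\widetilde T}(d)$ on $g(T)$. The claim follows.
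\end{proof}

\begin{cln}
After shrinking $\Spec B'$, for general $s\in\Spec B$ and every $L$ satisfying \eqref{poles}, there is a closed point $s'\in\Spec B'$ over $s$ at which Claim 1 holds and $G_d\otimes\kappa(s')$ is stable.
\end{cln}

\begin{proof}[Proof of Claim 2]
Put $\lambda=\lceil\mu(p\epsilon/r+\rho)\rceil$. For large $p$ we have $\lambda\le2\mu p\epsilon/r$, so
\begin{equation}\label{small}
r\mu\rho\lambda\deg\partial\le p/2 .
\end{equation}

Let $U\subseteq P_{\le d}$ be the open set where $S+D_h$ is snc. On $V\times U$ and on $\mathcal V$, let $\sO_j$ be the sheaf of functions $\phi y^{-j}$ with $\Div\phi$ at least the pullback of $j\Gamma$. It depends only on $j$ modulo $r$. Differentiation gives it a logarithmic connection with residues in $[0,1)\cap\frac1r\Z$. Twist the relative logarithmic de Rham complexes by $\sO_j$ and take the $n$-th direct images. On $U$ we get a vector bundle $\cH_U$ with the Gauss--Manin connection. On $\PP^1$, after dividing by torsion, we get a vector bundle $\cH$ with a connection that has logarithmic poles at $\partial$. Their fibers are eigenspaces of $H^n(\widetilde V^\circ\setminus D_h)$, so their rank is less than $\rho$; see \cite[\S\S2--3]{EV}.

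The computation of nearby cycles on the snc model $\mathcal V$ shows that the eigenvalues of the local monodromies of $\cH$ are $r\mu$-th roots of unity (cf.\ \cite{Ka1}). Thus its residues have eigenvalues in $\frac1{r\mu}\Z$. We spread out these bundles for all $j$ modulo $r$, compatibly with base change. In characteristic $p$ we use $j=p$.

Recall how poles are reduced (cf.\ \cite[\S2]{EV}). Suppose that a horizontal component $\{x=0\}$ has residue $\xi$, and that $\xi-1,\dots,\xi-a$ are nonzero in the ground field. Then allowing $a$ further poles along it is a quasi-isomorphism of relative complexes. Indeed, on the $i$-th successive quotient, contraction with $x\,\partial/\partial x$ is a homotopy between zero and multiplication by $\xi-i$. Since $r\lambda<p$, this applies to all horizontal components with $a\le\lambda$. It also applies to $D_h$ with $a\le p-1$, because there $\xi=0$.

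Consequently the forms
\[
\eta=\frac{\phi\,\nu}{y^ph^i},\qquad \nu\in L,\quad \phi\in P_{\le di},\quad 1\le i\le p,
\]
define sections of $\cH_U$ over $U_s$. Let $\cH'_i$ be the subsheaf that they generate for a given $i$. These subsheaves increase with $i$. For $i<p$, the derivative in the direction $\psi\in P_{\le d}$ is
\[
\nabla_\psi\Big[\frac{\phi\nu}{y^ph^i}\Big]=-i\Big[\frac{\psi\phi\nu}{y^ph^{i+1}}\Big].
\]
So $\cH'_{i+1}$ is generated by $\cH_i'$ and its derivatives. At the generic point of $U_s$, the chain is constant from its first repetition on. Hence $\cH'_\rho=\cH'_p$ is a horizontal subbundle over a dense open subset $U'\subseteq U_s$.

The morphism $\Spec B'\to\Spec B[h_0]$ is dominant, also after any shrinking that is independent of $s$ and $L$. For general $s$ we can therefore choose a closed point $s'$ over $s$ with $h_0(s')\in U'$. Restrict $\cH'_\rho$ to the pencil near $z=0$, and extend it to a subbundle $\cH'\subseteq\cH_{s'}$ on $\PP^1$. The logarithmic connection preserves $\cH'$.

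We bound the degree of $\cH'$. For $i\le\rho$, the form $\eta$ has at most $\lambda$ poles beyond the logarithmic ones along each component of $\Theta$, by \eqref{poles} and the choice of $\mu$. The horizontal poles can be reduced, and the vertical ones are absorbed by the twist by $\lambda\partial$. Thus $\cH'$ is generically generated by global sections of $\cH'(\lambda\partial)$. By \eqref{small},
\[
r\mu\deg\cH'\ge-r\mu\rho\lambda\deg\partial\ge-p/2 .
\]
The degrees of subbundles of $\cH_{s'}$ are bounded above independently of $s'$. By the residue theorem, $-\deg\cH'$ equals, in $\kappa(s')$, the sum of the traces of the residues on $\cH'$. Their eigenvalues are reductions of finitely many fixed elements of $\frac1{r\mu}\Z$. So $r\mu\deg\cH'$ is congruent modulo $p$ to an integer of bounded absolute value. For large $p$, these three facts bound $|\deg\cH'|$ independently of $s'$ and $L$.

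Horizontal subbundles of $\cH$ of bounded degree are parametrized by a scheme of finite type over $B'$. Over $\C$, the fiber at $0$ of each of them is monodromy invariant, hence $\cE$-stable. By constructibility, the same holds over all points of $\Spec B'$ after one more shrinking, which does not depend on $s$ or $L$. Thus the fiber $H'$ of $\cH'$ at $0$ is $\cE_{s'}$-stable. It is also the fiber of $\cH'_p$ at $h_0$, so
\[
\pi(H')=\Tr\Big(\frac{P_{\le dp}L}{y^ph_0^p}\Big)=\frac{G_d\otimes\kappa(s')}{yh_0}.
\]
This space is stable by Proposition \ref{tannaka}.
\end{proof}

The two claims and \eqref{gen} show that $J\otimes\kappa(s')$ is $b$-saturated. Hence so is $J$.
\end{proof}

Put $\Omega_s=H^0(V_s^\circ,\omega_{V_s})$. Call a sequence $L_\bullet=(L_e)_{e\ge1}$ of subsets of $\Omega_s$ \emph{$b$-bounded} if there is a constant $\lambda\geq0$ with
\[
\Div\nu+S\ge p^e\,\Gamma_b-\lambda S\qquad\text{for all $e$ and all $\nu\in L_e$.}
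\]

\begin{thm}\label{iterated}\leavevmode
\begin{enumerate}
\item For general $s$, the following holds for all $b\in\R^k$. If $L_\bullet$ is $b$-bounded, then
\[
J(L_\bullet):=\sum_{e\ge e_0}\Tr^e(PL_e)
\]
is independent of $e_0\gg0$. Every associated prime of $\Omega_s/J(L_\bullet)$ is the ideal of $g(T)_s\cap\A^m$ for a stratum $T$. For given $s$ and $b$, only finitely many modules $J(L_\bullet)$ occur.
\item If $b\in\R^k$ is fixed first, then for general $s$ every $J(L_\bullet)$ is a $b$-saturated submodule of $N_b$.
\end{enumerate}
\end{thm}

\begin{proof}
Multiplying $L_e$ by the $p^e$-th power of a monomial in the $\beta_j$, we may assume that $b\in[0,1]^k$. By Dirichlet's approximation theorem there is $r_1$, independent of $b$, for which we can find $r\le r_1$ and $b'\in[0,1]^k\cap\frac1r\Z^k$ with
\begin{equation}\label{dirichlet}
-\frac\epsilon{2r}S\le\Gamma_b-\Gamma_{b'}\le\frac{\epsilon}{2r}S .
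\end{equation}
There are finitely many pairs $(r,b')$. Take $s$ general for all of them in Proposition \ref{key}, and such that $\frac{p\epsilon}{2r_1}S\ge S+m\,g^*H_\infty$.

The $P$-module $\Tr^{e-1}(PL_e)$ is generated by the forms $\nu'=\Tr^{e-1}(\phi\nu)$, where $\nu\in L_e$ and $\phi$ is a monomial with all exponents less than $p^{e-1}$. If $p^{e-1}\ge\lambda$, then \eqref{order} gives
\[
\Div\nu'+S\ \ge\ p\,\Gamma_b-S-m\,g^*H_\infty\ \ge\ p\Big(\Gamma_{b'}-\frac\epsilon rS\Big).
\]
So for $e_0\gg0$ the sum defining $J(L_\bullet)$ equals $\Tr(PL)$ for a space $L$ satisfying \eqref{poles} with respect to $b'$. Over the finite field $\kappa(s)$ there are only finitely many such spaces. This proves the finiteness and the independence of $e_0$.

By Proposition \ref{key}, $J(L_\bullet)$ is $b'$-saturated in $N_{b'}$. Furthermore, by raising pole orders one at a time, we can exhaust $\Omega_s/N_{b'}$ by a chain whose quotients embed in the sections of line bundles on components of $S\cap V'$. The assertion on associated primes follows.

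For (2), allow $r$ to depend on $b$. Choose $b'$ satisfying \eqref{dirichlet} and so close to $b$ that each nonintegral coefficient of $\Gamma_b$ stays between the same two consecutive integers. The integral coefficients do not change, since they could only change by a multiple of $1/r$. Then $N_b^\bullet=N_{b'}^\bullet$, and the same argument applies.
\end{proof}

\section{Comparison of adjoint ideals and test ideals}

We return to the notation of Sections 1 and 2 and prove the Main Theorem in a slightly more precise form.

\begin{thm}\label{main}\leavevmode
\begin{enumerate}
\item For general $s$, the following holds for all triples $(X,\Delta,\fa^t)$ and all closed $Z\subsetneq X_s$. The ideal $\tau_Z=\tau_Z(X_s,\Delta_s,\fa_s^t)$ equals $\sum_{e\ge e_0}\cC_e(cR_s)$ for some $c\in R_s^{\circ,Z}$ and all $e_0\gg0$. It is contained in $\adj_Z(X_s,\Delta_s,\fa_s^t)$. Every associated prime of $R_s/\tau_Z$ is the ideal of $W_s$ for some $W\in\cW$.
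\item Fix a triple and a closed subset $Z\subsetneq X$. For general $s$, every associated prime of
\[
\adj_Z(X,\Delta,\fa^t)_s\big/\tau_{Z_s}(X_s,\Delta_s,\fa_s^t)
\]
is the ideal of $W_s$ for a critical center $W$ containing a component of $Z$. In particular, the two ideals are equal if and only if they are equal at the generic points of $Z_s$.
\end{enumerate}
\end{thm}

\begin{proof}
The inclusion is Lemma \ref{easy}. For $0\ne c\in R_s$, consider the ideal
\[
I(c)=\sum_{e\ge e_0}\cC_e(cR_s)\qquad(e_0\gg0).
\]
We study these ideals on the members of a finite affine cover of $X$. On each member we may assume that the Cartier divisors supported on $D$ in the original variety are generated by principal divisors $\Div\gamma_j$. For every triple we can then write $K_X+\Delta=\sum b_j\Div\gamma_j$ with $b_j\in\R$.

Let $\mathcal R=R[\fa_1u_1,\dots,\fa_lu_l]$ be the Rees algebra, and choose a surjection $P\to\mathcal R$ from a polynomial ring. The vector bundle
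\[
V'=\mathbf{Spec}_Y\ \sO_Y\big[\sO_Y(-F_1)u_1,\dots,\sO_Y(-F_l)u_l\big]\xrightarrow{\ \varpi\ }Y
\]
is projective over $\Spec\mathcal R\subseteq\A^m$. Let $O_1,\dots,O_l$ be its coordinate hyperplanes. Choose a compactification $(V,S)$ as in Section \ref{sec4} with $S|_{V'}=\varpi^*\Sigma+\sum O_i$. The strata of $V'$ are invariant under $\mathbb G_m^l$, and $\varpi$ maps them onto strata of $(Y,\Sigma)$.

As units take the $\gamma_j$ and the $u_i^{-1}$, and let $b$ be the vector with entries $b_j$ and $t_i$. Put
\[
\theta=\omega_0\wedge\frac{du_1}{u_1}\wedge\dots\wedge\frac{du_l}{u_l}.
\]
On $V'$ we have $\Div u_i=O_i-\varpi^*F_i$ and $\Div\theta+S=\varpi^*(K_Y+\Sigma)$. Hence, for $0\ne x\in R$,
\begin{equation}\label{lift}
\big(\Div(x\theta)+S-\Gamma_b\big)\big|_{V'}=\varpi^*\Sigma_x+\sum t_iO_i .
\end{equation}

In characteristic $p$, the fractional ideal $R_s((1-q)(K_X+\Delta))$ is $\prod\gamma_j^{\lfloor(q-1)b_j\rfloor}$ times one of finitely many fractional ideals. Choose finite generating sets for the latter, and so obtain a generating set $\Lambda_e$ for the former. The sequence
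\[
L_e=c\,\Lambda_e\prod_iu_i^{-\lceil t_i(q-1)\rceil}\,\theta
\]
is $b$-bounded. The module $J=J(L_\bullet)$ is $\Z^l$-graded by the degrees in the $u_i$. The operator $\Tr^e$ divides degrees by $q$, and kills the degrees that are not divisible by $q$. Thus, by \eqref{Ce}, the degree zero part of $J$ is
\begin{equation}\label{zero}
J_0=I(c)\,\theta .
\end{equation}

(1) By Theorem \ref{iterated} (1), the ideal $I(c)$ is independent of $e_0\gg0$, and it takes finitely many values as $c$ varies. Since $I(cc')\subseteq I(c)\cap I(c')$, there is $c\in R_s^{\circ,Z}$ with $\tau_Z=I(c)$ on all members of the cover. By \eqref{zero}, multiplication by $\theta$ embeds $R_s/I(c)$ in $\Omega_s/J$. The associated primes of $\Omega_s/J$ over $R_s$ are contractions of its associated primes over $\mathcal R_s$. They therefore define images of strata of $(Y,\Sigma)$. The stratum $Y$ does not occur for $R_s/I(c)$, because $I(c)\ne0$.

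(2) Let $I=I(c)=\tau_{Z_s}$ and $I'=\adj_Z(X,\Delta,\fa^t)_s$. By \eqref{lift}, $I'\theta\subseteq N_b$. Filter $I'/I$ by the images of $I'\theta\cap N_b^i$. The modules $J$ and $N_b^i$ are graded. So \eqref{zero} shows that the $i$-th quotient $Q_i$ of this filtration embeds in
\[
N_b^{i-1}/(N_b^i+J\cap N_b^{i-1}).
\]
By Theorem \ref{iterated} (2), $Q_i$ is torsion-free on $f(T)_s$, where $T=\varpi(T_i\cap V')$.

Suppose that $Q_i\ne0$. Then $T_i$ is $b$-integral, and some section in $I'\theta$ does not vanish on $(T_i)_s$. As $s$ is general, some $x\in\adj_Z(X,\Delta,\fa^t)$ has the same property in characteristic zero. By \eqref{lift}, $T\not\subseteq\Supp\Sigma_x$. Lemma \ref{finite} shows that either $T=Y$, or $f(T)$ is a critical center containing a component of $Z$. Since $I'/I$ is a torsion module, its associated primes are as asserted.

Finally, if $I'/I\ne0$, then its support contains such a center, and hence a generic point of $Z_s$.
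\end{proof}

Let $\fp$ be a generic point of $Z_s$. Since $c$ is a unit at $\fp$, the equality required in (2) reads
\begin{equation}\label{local}
\sum_{e\ge e_0}\cC_e(R_s)_\fp=\big(\J'(X,\Delta,\fa^t)_s\big)_\fp\qquad(e_0\gg0).
\end{equation}
It involves no test elements. If the triple is log canonical at the corresponding point of $X$, it says just that the reduction is sharply F-pure at $\fp$. In the following case it holds without any assumption of log canonicity.

\begin{cor}\label{monomial}
Suppose that at each generic point of $Z$ the local ring of $X$ is regular, with a regular system of parameters $z_1,\dots,z_h$ such that
\begin{enumerate}
\item[(a)] $\Delta=\sum\delta_j\Div z_j$ with rational $\delta_j$;
\item[(b)] each $\fa_i$ is either the unit ideal, or a monomial ideal in the $z_j$ whose exponent $t_i$ is rational.
\end{enumerate}
Then $\tau_{Z_s}(X_s,\Delta_s,\fa_s^t)=\adj_Z(X,\Delta,\fa^t)_s$ for general $s$.
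\end{cor}

\begin{proof}
Work in one of these local rings and discard the unit ideals. Testing with monomial valuations shows that $\J'$ is contained in the ideal generated by the monomials $z^v$ with
\[
v+\mathbf 1-\delta\in\R^h_{\ge0}+\sum t_i\operatorname{Newt}(\fa_i),
\]
where $\operatorname{Newt}$ denotes the Newton polyhedron. Finitely many $v$ suffice. By rationality, there is $r$ such that $r\delta$ and $rt$ are integral and $z^{r(v+\mathbf 1-\delta)}\in\fa^{rt}$ for all these $v$.

Take $p\nmid r$ and $q\equiv1\bmod r$. In the reduced local ring, let $\Phi$ be a $q^{-1}$-linear map sending $(z_1\cdots z_h)^{q-1}$ to $1$. Then
\[
z^v=\Phi\big(z^{(q-1)\delta}\cdot z^{(q-1)(v+\mathbf 1-\delta)}\cdot z^v\big)\in\cC_e(R_s)_\fp .
\]
Together with Lemma \ref{easy}, this gives \eqref{local}.
\end{proof}

The case $h=1$, $\delta_1=1$, with all $\fa_i$ trivial at the generic points of $Z$, contains \cite[Theorem 5.3]{Ta2}. For smooth $X$, taking $\fa_1$ to be the ideal of $Z$ and $t_1=\operatorname{codim}Z$ gives the setting of \cite{Ta3} and \cite{Ta4}; the corollary allows any rational $t_1\geq0$.

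\begin{cor}
For general $s$ and all triples simultaneously, the locus where the test ideal $\tau_\emptyset$ differs from the multiplier ideal $\adj_\emptyset$ computed on $Y_s$ is a union of subvarieties $W_s$ with $W\in\cW$. In particular, the two ideals agree for all exponents if and only if they do so at the generic points of these finitely many subvarieties.
\end{cor}

\begin{proof}
This locus is the support of a submodule of $R_s/\tau_\emptyset$. Apply Theorem \ref{main} (1).
\end{proof}

\begin{eg}\label{fermat}
Let $X=\A^3$, $\Delta=0$ and $\fa=(x^3+y^3+z^3)$. The log canonical threshold is $1$. For large $p\equiv2\bmod3$, the F-pure threshold at the origin is $1-1/p$ \cite{BS}.

For $t=1$ and $Z=\{0\}$ we therefore have $\adj_Z=R$ but $\tau_{Z_s}\ne R_s$. So the condition at the generic points in Theorem \ref{main} (2) cannot be dropped. For $Z=\emptyset$ and $1-1/p\le t<1$, the origin is an associated point of $\adj_\emptyset/\tau_\emptyset$. So in part (2), unlike part (1), the bound on $p$ must depend on the exponents.
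\end{eg}

\end{document}
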